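\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bQl}{\mathbf{Q}_l}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{Higher $l$-adic Abel-Jacobi mappings and\\
cohomology with compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $k$ be a global field of characteristic $p>0$, let $l\neq p$ be a
prime, and let $X$ be an $n$-dimensional variety over $k$ which is smooth,
projective and geometrically connected. Inside the Chow group $CH^n(X)$ of
zero-cycles lie the subgroup $A_0(X)$ of classes of degree zero and the
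kernel $T(X)\subset A_0(X)$ of the Albanese map. Beilinson and Bloch expect
$T(X)$ to be torsion. If so, it must be killed by Jannsen's cycle map [J1]
$$c_n:\ CH^n(X)\otimes\bQ\to H^{2n}(X,\bQl(n)).$$
The continuous \'etale cohomology group on the right is filtered by the
Hochschild-Serre spectral sequence. Raskind [R] studied the induced
filtration $F^\bullet$ of $CH^n(X)\otimes\bQ$ and the maps $d_n^i$ which
$c_n$ gives on its successive steps. Since $d_n^1$ vanishes on $T(X)$, there
is a map
$$d_n^2:\ T(X)\otimes\bQ\to H^2(k,H^{2n-2}(\Xb,\bQl(n))).$$
His main result ([R], Theorems 0.1 and 4.2) says that this map is zero,
granted the existence of regular proper models over discrete valuation
rings. We give a short proof in which that hypothesis plays no part.

\head{Theorem 0.1}: The cycle map $c_n$ vanishes on
$F^2CH^n(X)\otimes\bQ$. In particular, $d_n^2$ is zero on
$T(X)\otimes\bQ$.

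\head{Corollary}: For $i\geq 2$, the image of $c_n$ meets
$F^iH^{2n}(X,\bQl(n))$ only in $0$.

\medskip
The only earlier proof known to me is the one in [R], which goes from local
to global. The local half constructs a cycle class on a regular model at
each bad place and corrects it by vertical cycles. This calls on Thomason's
purity theorem, the intersection form on a degenerate fibre of a family of
curves, and the structure of abelian varieties over local fields. The
degeneration of the Hochschild-Serre spectral sequence, which comes from the
Hard Lefschetz Theorem, turns the outcome into a statement about Galois
cohomology. The global half is a Hasse principle of Jannsen, proved partly
in [J2] and partly in ([R], \S 4).

We use none of these results. We spread $X$ out to a smooth projective
family over an affine curve $U$ and work with cohomology with compact
support, taken over the finite field of constants. There are three steps.
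\begin{enumerate}
\item For a sheaf of weight $-1$ on $U$, the groups $H^1_c$ and $H^1$
coincide.
\item It follows that the class of a difference of two points on a curve
has compact support. Hence so does the class of a zero-cycle of degree
zero.
\item For a sheaf of weight $-2$, all of $H^2_c$ is supported at a single
closed point of $U$, and so it dies at the generic point.
\end{enumerate}
The only deep input is Deligne's theory of weights, on which [R] also
depends.

Each step has antecedents. Passing a curve through the cycle is taken from
([R], Proposition 3.2), which follows Beilinson [B]. Beilinson's geometric
height pairing ([B], \S 1) is also where I take the idea of lifting the
class of a homologically trivial cycle to the complete curve. Step 1 is a
known weight argument; compare ([J3], \S 4) and ([RS], \S 3). Step 3 is a
variant of Jannsen's Hasse principle and, like his proof, rests on weights
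and geometric semisimplicity. What this paper adds is the use of compact
supports throughout, which removes the need for models at the bad places and
for degeneration, together with the direct proofs of Steps 2 and 3. The
inclusion $T(X)\otimes\bQ\subset F^2$, which is presupposed by the
definition of $d_n^2$, is reproved in an appendix, so that nothing below
depends on [R].

\section{Notation and Preliminaries}

We keep $k$, $l$, $X$ and $n$ as above, and $\Xb$ is the base change of $X$
to a separable closure of $k$. Let $\bF$ be the field of constants of $k$,
$\Gamma=\mathrm{Gal}(\overline{\bF}/\bF)$, and $Y$ the smooth projective
curve over $\bF$ with function field $k$. The letter $U$ always stands for a
nonempty \emph{affine} open subset of $Y$, with inclusion $j:U\to Y$. Put
$\Ub=U\times_{\bF}\overline{\bF}$ and $\pi=\pi_1(\Ub)$. For $v\in Y-U$, let
$I_v$ be an inertia group at $v$. We identify a lisse $\bQl$-sheaf $M$ on
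$U$ with a representation of $\pi_1(U)$ and write $M^\vee$ for its dual. A
group written as a superscript means invariants, and as a subscript,
coinvariants.

Cohomology is continuous \'etale cohomology [J1]. On schemes of finite type
over $\bF$ the groups with constructible coefficients are finite, so this is
ordinary $l$-adic cohomology and the usual formalism applies. For a sheaf or
complex $M$ on $U$ we put
$$H^i_c(U,M)=H^i(Y,j_!M).$$
Note that this group is formed over $\bF$. The following facts about a lisse
sheaf $M$ are standard.

\medskip\noindent
(i) We have $H^0_c(U,M)=0$, since $U\neq Y$. There is a natural isomorphism
$H^2_c(\Ub,M)\cong M(-1)_\pi$, equal to the trace map when $M=\bQl(1)$
([D2], 1.4.1), and an exact sequence
$$0\to H^1_c(\Ub,M)_\Gamma\to H^2_c(U,M)\to H^2_c(\Ub,M)^\Gamma\to 0.$$

\noindent
(ii) The map $H^1(U,M)\to H^1(k,M)$ is injective, being inflation along the
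surjection from the absolute Galois group of $k$ to $\pi_1(U)$.

\medskip\noindent
(iii) We have $H^i(k,M)=0$ for $i\geq 3$. Indeed, let $\Lambda\subset M$ be
a stable lattice. As $k$ has $l$-cohomological dimension 2, the groups
$H^i(k,\Lambda/l^m)$ vanish for $i\geq 3$ and have surjective transition
maps for $i=2$, so there is no $\varprojlim^1$ term in degree 3.

\medskip
Weights refer to geometric Frobenius elements, as in ([D2], 1.2), so that
$\bQl(1)$ has weight $-2$. On a space with negative weights, and on its
dual, 1 is not an eigenvalue of Frobenius.

\head{Theorem 1.1} (Deligne): If $f:\sX\to U$ is smooth and projective, then
$R^bf_*\bQl(r)$ is lisse and pure of weight $b-2r$. If $M$ is any lisse
sheaf on $U$ which is pure of weight $w$, then:

(a) $M^{I_v}$ has weights $\leq w$ for every $v\in Y-U$;

(b) $H^1_c(\Ub,M)$ has weights $\leq w+1$;

(c) $M$ is semisimple as a representation of $\pi$.

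\medskip
The first assertion is ([D1], 1.6) combined with smooth and proper base
change. For (a), (b) and (c), see [D2], 1.8.1, 3.3.1 and 3.4.1(iii)
respectively.

\section{The $l$-adic filtration and compact supports}

Let $F^\bullet$ be the filtration of $H^{2r}(X,\bQl(r))$ coming from the
Hochschild-Serre spectral sequence
$$E_2^{a,b}=H^a(k,H^b(\Xb,\bQl(r)))\Longrightarrow H^{a+b}(X,\bQl(r)).$$
By (iii) of \S 1, $F^3=0$. As in [R], $F^iCH^r(X)\otimes\bQ$ is the inverse
image of $F^i$ under the cycle map $c_r$, and for $z$ in this subgroup
$d_r^i(z)$ is the image of $c_r(z)$ in $F^i/F^{i+1}=E_\infty^{i,2r-i}$. (The
spectral sequence is known to degenerate, which is why the target of $d_n^2$
is usually written as an $E_2$-term. We shall show that $c_n(z)$ itself is
zero, so we have no need of this.) A zero-cycle lies in $F^1$ exactly when
its degree is zero.

If $L/k$ is a finite extension, the pullback
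$$H^{2r}(X,\bQl(r))\to H^{2r}(X_L,\bQl(r))$$
respects cycle classes and carries $F^i$ into $F^i$. It is injective, by a
trace argument when $L/k$ is separable and by the topological invariance of
the \'etale site when $L/k$ is purely inseparable. The maps on $E_2$-terms
are injective for the same reasons.

By a \emph{model} of $X$ we mean a smooth projective morphism $f:\sX\to U$
with generic fibre $X$; there is one as soon as $U$ is small enough. We have
$H^i_c(\sX,\bQl(r))=H^i_c(U,Rf_*\bQl(r))$, and hence a Leray spectral
sequence
$${}_cE_2^{a,b}=H^a_c(U,R^bf_*\bQl(r))\Longrightarrow
H^{a+b}_c(\sX,\bQl(r)),$$
whose filtration we call $F_c^\bullet$. Both spectral sequences arise from
the canonical truncations of $Rf_*\bQl(r)$, by applying $R\Gamma_c(U,-)$ in
one case and $R\Gamma(k,-)$ in the other. The natural transformations
$$R\Gamma_c(U,-)\to R\Gamma(U,-)\to R\Gamma(k,-)$$
therefore give a morphism of spectral sequences ${}_cE\to E$. On the
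abutments we denote it by
$$\rho:\ H^{2r}_c(\sX,\bQl(r))\to H^{2r}(X,\bQl(r)).$$

\section{Reduction to classes with compact support}

Here we show that the classes which occur in Theorem 0.1 lie in the image of
$\rho$.

\head{Proposition 3.1}: Let $z\in A_0(X)$. After replacing $k$ by a finite
extension, there is a model $f:\sX\to U$ of $X$ for which $c_n(z)$ lies in
the image of $\rho$.

\head{Proof}: Over an algebraically closed field, any two points of an
irreducible variety lie on an irreducible curve ([M], \S 6, p.~56).
Normalize such curves and descend to a finite extension of $k$. Then $z$
becomes a finite sum of cycles $g_*(x-y)$, where $g:C\to X$ is a morphism
from a smooth, projective, geometrically connected curve and $x,y\in C(k)$.

Take $U$ so small that $X$ has a model $f:\sX\to U$, each $C$ has a model
$h:\sC\to U$, and each $g$ extends to $g:\sC\to\sX$. The points $x,y$ extend
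to sections of $h$. Shrinking $U$ again, we may suppose that each of the
line bundles $x^*\sO_{\sC}(x-y)$ on $U$ is trivial.

The Gysin map $g_*$ sends the class of a section $x$ to the class of
$g\circ x$. It is induced by a morphism of complexes on $U$,
$$Rh_*\bQl(1)[2]\to Rf_*\bQl(n)[2n],$$
namely the Poincar\'e dual of $g^*$. So it acts compatibly on cohomology
with and without compact support. It is thus enough to show that the class
$\gamma\in H^2(\sC,\bQl(1))$ of the divisor $x-y$ comes from
$H^2_c(\sC,\bQl(1))$.

Pullback along $x$ and the trace map together give a morphism
$$Rh_*\bQl(1)\to\bQl(1)\oplus\bQl[-2]$$
which is an isomorphism on cohomology sheaves in degrees 0 and 2. Setting
$P=R^1h_*\bQl(1)$, we obtain a distinguished triangle
$$P[-1]\to Rh_*\bQl(1)\to\bQl(1)\oplus\bQl[-2]\to P$$
and from it a commutative diagram whose lower row is exact:
$$\begin{array}{ccccc}
H^1_c(U,P)&\to&H^2_c(\sC,\bQl(1))&&\\
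\downarrow&&\downarrow&&\\
H^1(U,P)&\to&H^2(\sC,\bQl(1))&\to&H^2(U,\bQl(1))\oplus H^0(U,\bQl).
\end{array}$$
The two components of the image of $\gamma$ on the right are the Chern class
of $x^*\sO_{\sC}(x-y)$ and the degree of $x-y$. Both are zero, so $\gamma$
comes from $H^1(U,P)$. Since $P$ is pure of weight $-1$, the left vertical
arrow is bijective by Lemma 3.2 below. Hence $\gamma$ comes from
$H^2_c(\sC,\bQl(1))$.\done

\head{Lemma 3.2}: Let $P$ be a lisse sheaf on $U$, pure of weight $-1$. Then
$H^1_c(U,P)\to H^1(U,P)$ is bijective, and $H^1_c(U,P)\to H^1(k,P)$ is
injective.

\head{Proof}: The cone $K$ of $j_!P\to Rj_*P$ is supported on the finite set
$Y-U$. At a point $v$ of this set its only cohomology sheaves are
$$H^0(I_v,P)=P^{I_v}\quad\mbox{and}\quad
H^1(I_v,P)=P_{I_v}(-1)=\bigl((P^\vee(1))^{I_v}\bigr)^\vee.$$
Both $P$ and $P^\vee(1)$ are pure of weight $-1$. By Theorem 1.1(a), the
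Frobenius at $v$ has the eigenvalue 1 on neither of these two spaces, so
they have no cohomology over the finite residue field of $v$. Thus
$H^i(Y,K)=0$ for all $i$, which gives the first assertion. The second
follows from it by (ii) of \S 1.\done

\section{A Vanishing Lemma and End of the Proof}

The next lemma does for us what Jannsen's Hasse principle ([R], Theorem 4.1)
does for Raskind.

\head{Lemma 4.1}: Let $V$ be a lisse sheaf on $U$, pure of weight $-2$. Then
the map $H^2_c(U,V)\to H^2(k,V)$ is zero.

\head{Proof}: Choose a closed point $u$ of $U$ and let
$\xi\in H^2_c(U,\bQl(1))$ be its class. Consider the maps
$$(V(-1)^\pi)^\Gamma=H^0(U,V(-1))\xrightarrow{\ \cup\,\xi\ }H^2_c(U,V)
\xrightarrow{\ \beta\ }(V(-1)_\pi)^\Gamma,$$
where $\beta$ is given by (i) of \S 1. The trace of $\xi$ is $\deg u$. By
naturality, the composite is therefore $\deg u$ times the map induced by the
canonical $\Gamma$-map $V(-1)^\pi\to V(-1)_\pi$. The latter is an
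isomorphism because $V$ is semisimple under $\pi$ (Theorem 1.1(c)). So the
composite is bijective.

The kernel of $\beta$ is $H^1_c(\Ub,V)_\Gamma$, and this is zero because
$H^1_c(\Ub,V)$ has weights $\leq-1$ (Theorem 1.1(b)). It follows that every
element of $H^2_c(U,V)$ has the form $s\cup\xi$ with $s\in H^0(U,V(-1))$.
But $\xi$ restricts to zero on $U-\{u\}$, and hence on
$\mathrm{Spec}\,k$.\done

\head{Proposition 4.2}: For any model $f:\sX\to U$ of $X$ and any $r$, the
image of $\rho$ meets $F^2H^{2r}(X,\bQl(r))$ only in $0$.

\head{Proof}: Let $e\in H^{2r}_c(\sX,\bQl(r))$ with $\rho(e)\in F^2$. Since
${}_cE_2^{0,2r}=0$ by (i) of \S 1, we have $e\in F^1_c$.

No nonzero differential arrives in the column $a=1$ of either spectral
sequence, so $F^1_c/F^2_c\to F^1/F^2$ is a restriction of
$$H^1_c(U,R^{2r-1}f_*\bQl(r))\to H^1(k,H^{2r-1}(\Xb,\bQl(r))).$$
The sheaf has weight $-1$, so this map is injective by Lemma 3.2. Hence
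$e\in F^2_c$.

The map $F^2_c/F^3_c\to F^2/F^3$ is induced on subquotients by
$$H^2_c(U,R^{2r-2}f_*\bQl(r))\to H^2(k,H^{2r-2}(\Xb,\bQl(r))).$$
The sheaf has weight $-2$, so this map is zero by Lemma 4.1. Hence
$\rho(e)\in F^3=0$.\done

We can now deduce the theorem stated in the introduction.

\head{Proof of Theorem 0.1}: Let $z\in F^2CH^n(X)\otimes\bQ$. It has degree
zero, and after multiplying by a positive integer we may take it to come
from $A_0(X)$. By \S 2, it is enough to prove that $c_n(z)=0$ after a finite
extension of $k$. Proposition 3.1 then puts $c_n(z)$ in the image of $\rho$,
and Proposition 4.2 shows that it is zero. A fortiori $d_n^2(z)=0$. This
applies in particular to every $z\in T(X)\otimes\bQ$ (see the
appendix).\done

The Corollary follows because, for $i\geq 2$, an element of $F^i$ in the
image of $c_n$ is the class of an element of $F^2CH^n(X)\otimes\bQ$.

\head{Remark 4.3}: The same proof works in any codimension $r$ for a cycle
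$z$ which is algebraically equivalent to zero over an algebraic closure of
$k$: if $d_r^1(z)=0$, then $c_r(z)=0$. Indeed, after a finite extension $z$
is a sum of cycles $W_*(x-y)$, with $C,x,y$ as in \S 3 and $W$ a cycle of
codimension $r$ on $C\times X$. Let $\sW$ be its closure in
$\sC\times_U\sX$. Both projections are smooth and proper, so
$\gamma\mapsto \mathrm{pr}_{2*}(\mathrm{pr}_1^*\gamma\cup[\sW])$ acts
compatibly on cohomology with and without compact support, and it agrees
with $\sW_*$ on cycle classes. Use this operator in place of $g_*$ in
Proposition 3.1, and conclude by Proposition 4.2.

\section*{Appendix}

For $d_n^2$ to be defined on the Albanese kernel one needs the lemma below.
Raskind obtains it by comparing $d_n^1$ with the Kummer map ([R], Appendix).
For the inclusion alone, a standard additivity argument is enough.

\head{Lemma}: $T(X)\otimes\bQ\subset F^2CH^n(X)\otimes\bQ$.

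\head{Proof}: For a smooth, projective, geometrically connected $k$-variety
$Z$ of dimension $m$, put
$H_1(Z)=H^{2m-1}(\overline{Z},\bQl(m))=H^1(\overline{Z},\bQl)^\vee$, and
write
$$d:\ A_0(Z)\to H^1(k,H_1(Z))$$
for $d_m^1$. Gysin maps come from morphisms of complexes, so $d$ commutes
with push-forward. We must show that $d(z)=0$ for $z\in T(X)$, and by \S 2
we may first make a finite extension of $k$. We may thus assume that
$z=\sum m_i[x_i]$ with $x_i\in X(k)$, and that there is an Albanese morphism
$\phi:X\to A$ over $k$. Then $\sum m_i=0$, and $\sum m_i\phi(x_i)=0$ in
$A(k)$. Since $\phi$ induces an isomorphism of Picard varieties,
$\phi_*:H_1(X)\to H_1(A)$ is an isomorphism.

For $a\in A(k)$ put $\delta(a)=d([a]-[0])$. Given $a,b\in A(k)$, the cycle
$$t=[(a,b)]-[(a,0)]-[(0,b)]+[(0,0)]$$
on $A\times A$ is killed by both projections. These identify
$H_1(A\times A)$ with $H_1(A)\oplus H_1(A)$, so $d(t)=0$. Pushing $t$
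forward by the addition of $A$ gives $\delta(a+b)=\delta(a)+\delta(b)$.
Therefore
$$\phi_*d(z)=\sum m_i\,\delta(\phi(x_i))
=\delta\Bigl(\sum m_i\phi(x_i)\Bigr)=0,$$
and so $d(z)=0$.\done

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[B] Beilinson, A. \emph{Height pairing between algebraic cycles}, in
\textbf{Current Trends in Arithmetical Algebraic Geometry}, Contemp. Math.
\textbf{67}, Amer. Math. Soc. 1987, 1--24

[D1] Deligne, P. \emph{La conjecture de Weil I}, Publ. Math. I.H.E.S.
\textbf{43} (1974), 273--307

[D2] Deligne, P. \emph{La conjecture de Weil II}, Publ. Math. I.H.E.S.
\textbf{52} (1980), 137--252

[J1] Jannsen, U. \emph{Continuous \'etale cohomology}, Math. Ann.
\textbf{280} (1988), 207--245

[J2] Jannsen, U. \emph{On the $l$-adic cohomology of varieties over number
fields and its Galois cohomology}, in \textbf{Galois Groups over Q},
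Springer 1989

[J3] Jannsen, U. \emph{Weights in arithmetic geometry}, arXiv:1003.0927

[M] Mumford, D. \textbf{Abelian Varieties}, Oxford University Press 1970

[R] Raskind, W. \emph{Higher $l$-adic Abel-Jacobi mappings and filtrations
on Chow groups}, Duke Math. J. \textbf{78} (1995), 33--57; numbering as in
arXiv:alg-geom/9412001

[RS] R\"ossler, D. and Szamuely, T. \emph{A generalization of Beilinson's
geometric height pairing}, arXiv:2009.01191

\endgroup
\end{document}
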